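\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\allowdisplaybreaks
\newtheorem*{theorem}{Theorem}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\qGq}{\langle g_s\bar q\sigma Gq\rangle}
\newcommand{\GG}{\langle\alpha_sGG\rangle}
\newcommand{\GGG}{\langle g_s^3G^3\rangle}
\newcommand{\xs}{\slashed{\hat x}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Parity ordering of light hybrid baryons in QCD sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nucleon and delta hybrid baryons in leading-order QCD sum rules with the complete basis of 112 local $qqqG$ currents. In this basis the quark condensate term does not split the two parities, and the splitting starts with the gluon condensate. We prove that at large Borel mass the lowest levels form seven doublets, with positive parity lower in each. Their quantum numbers are those of the lightest hybrids in lattice QCD. We also derive closed spectral densities for these seven states, including $N_{3/2^+}$ and $N_{5/2^+}$, and estimate masses of $2.4$--$2.6$ GeV, with a threshold uncertainty of about $0.2$ GeV. This reverses the ordering found in recent sum rule studies.
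\end{abstract}

\section{Introduction}

QCD allows hadrons in which the gluon field is excited. Such hybrids can have exotic quantum numbers in the meson sector, where the $\pi_1(1600)$ and $\eta_1(1855)$ are candidates~\cite{Meyer,Review}. Hybrid baryons have no such signature, so a search for them depends on knowing which spins and parities come first.

The existing calculations disagree on this point. The bag model~\cite{Barnes} and lattice QCD~\cite{Dudek} (see also~\cite{Khan}) give a lightest multiplet of positive parity,
\begin{equation}\label{seven}
N_{1/2},\quad N_{1/2},\quad N_{3/2},\quad N_{3/2},\quad N_{5/2},\quad \Delta_{1/2},\quad \Delta_{3/2}.
\end{equation}
The flux-tube model also favors positive parity~\cite{Capstick}, and the early QCD sum rules considered the $N_{1/2^+}$~\cite{Martynenko,Kisslinger}. The most extensive sum rule study~\cite{Wang,Chen} analyzed twelve currents one at a time. It found the lightest states to be $N_{1/2^-}$ at $2.28$ GeV and $\Delta_{1/2^-}$ at $2.64$ GeV, placed all positive-parity states above $3$ GeV, and obtained no $N_{3/2^+}$. A recent constituent gluon model likewise puts negative parity lower~\cite{Viseur}.

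In this work we determine the ordering that the sum rules give when all local $qqqG$ currents are used together. We rely on two known ideas. The gluon condensate changes sign under $G\to\tilde G$, as noted for hybrid mesons~\cite{Huang}; see Ref.~\cite{Dosch} for the related comparison of magnetic and electric gluelumps. The variational treatment of a correlation matrix comes from lattice spectroscopy~\cite{Luscher,Dudek}. The sign rule alone does not fix the parity of a baryon, since the three-quark core occurs with both parities and all components mix. We solve this mixing problem in Sec.~3, add higher condensates in Sec.~4 and estimate the masses in Sec.~5.

\section{QCD sum rules for the complete set of currents}

We work in Euclidean space with $m_q=0$ and absorb $g_s$ into the gluon field, so that $D=\partial-iA$. We set $\beta=\gamma_4$ and $\sigma_{\mu\nu}=-\frac i2[\gamma_\mu,\gamma_\nu]$. Then $\sigma_{ij}=\epsilon_{ijk}\sigma_k$ and $\sigma_{4k}=\chi\sigma_k$, where $\chi=+1,-1$ on the chiral components $L,R$.

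The field strength is written as $F=(B,\mathcal E)$, with $B_k=\frac12\epsilon_{kij}G_{ij}$ and $\mathcal E_k=G_{4k}$. Its spin and color matrices are $S$ and $T$. Its parity is $\beta_g=\mathrm{diag}(1,-1)$, and the duality operation $\chi_g$ exchanges $B$ and $\mathcal E$. The conjugate fields are $q^\dagger=\bar q\beta$ and $F^\dagger=F^T\beta_g$.

Every $qqqG$ current without derivatives has the form
\begin{equation}
J_v=v^\dagger\,(q\otimes q\otimes q\otimes F),
\end{equation}
where $v$ is a color singlet, antisymmetric in the quarks. At zero three-momentum it is classified exactly by its spin $J$ and its parity $P=\beta_1\beta_2\beta_3\beta_g$.

The three-quark color octet has permutation symmetry $[21]$. The Dirac indices therefore have symmetry $[21]$ for the $\Delta$, and $[3]$, $[21]$ or $[111]$ for the $N$. For each parity these three blocks have dimensions $6,8,2$ at $J=1/2$ and at $J=3/2$, and $4,2,0$ at $J=5/2$. This gives 38 nucleon and 18 delta currents of each parity, or 112 in all. They span the currents of Refs.~\cite{Wang,Chen}, and the magnetic half agrees with the count in Ref.~\cite{Dudek}.

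Let $x=(r\sin\theta\,\mathbf n,\tau)$ with $\tau=rc>0$ and $c=\cos\theta$. We define the correlation and spectral matrices by
\begin{equation}
\langle J_v(x)J_{v'}^\dagger(0)\rangle=\frac{3\alpha_s}{\pi^7r^{13}}\,v^\dagger K(x)v',\qquad
\int\frac{d^3x}{r^{13}}\,K=\int_0^\infty d\omega\,\rho(\omega)e^{-\omega\tau}.
\end{equation}
For a Dirac spinor current, $\rho$ is proportional to the usual parity projection $\sqrt s\rho^{\slashed p}\pm\rho^I$ at $s=\omega^2$~\cite{Jido,Wang}. The spatial integral gives
\begin{equation}\label{dict}
\frac{c^a}{r^d}\ \longrightarrow\ \frac{\pi^{3/2}\,\Gamma(n-\frac32)}{\Gamma(n)\,\Gamma(d-3)}\,\omega^{d-4},\qquad n=\frac{a+d}2 .
\end{equation}
With Borel mass $M_B$ and continuum threshold $s_0$, the masses are the roots of
\begin{equation}\label{mass}
\det\big(M_B^2\Pi_1-M^2\Pi_0\big)=0,\qquad
\Pi_n=\int_0^{s_0}ds\,\Big(\frac s{M_B^2}\Big)^n\rho(\sqrt s)\,e^{-s/M_B^2}.
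\end{equation}
For one current this is the standard ratio. When $\Pi_0>0$, the lowest root is the minimum of that ratio over all currents.

In $K$ each quark line is measured in units of $1/(2\pi^2r^3)$, and the gluon line in units of $g_s^2/(\pi^2r^4)$. The free lines equal 1 on the time axis. By rotation they are
\begin{equation}
U_i=e^{-i\theta\chi_i\,\mathbf n\cdot\sigma_i},\qquad U_g=e^{-2i\theta\chi_g\,\mathbf n\cdot S}
\end{equation}
in a general direction. The vacuum averages $\langle q\bar q\rangle=-\qq/12$ and $\langle FF^T\rangle=4\pi\GG/96$ are multiples of the unit matrix. At leading order in $\alpha_s$, the operator product expansion (OPE) through dimension four is thus contained in
\begin{equation}\label{K4}
K=\prod_{i=1}^3\big(U_i+\kappa r^3\beta_i\big)\,\big(U_g+\lambda r^4\beta_g\big),\qquad
\kappa=-\frac{\pi^2}{6}\qq,\quad \lambda=\frac{\pi^2\GG}{96\,\alpha_s}.
\end{equation}
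Up to positive constants, the first three terms of $\rho$ are $G_0\omega^9$, $\kappa G_3\omega^6$ and $\lambda G_4\omega^5$, where
\begin{equation}
G_0=\langle U_1U_2U_3U_g\rangle_{13},\qquad
G_3=\sum_i\beta_i\langle U_jU_kU_g\rangle_{10},\qquad
G_4=\beta_g\langle U_1U_2U_3\rangle_9 .
\end{equation}
Here $j,k$ are the quarks other than $i$. The bracket $\langle\cdot\rangle_d$ integrates over $\mathbf n$ and $0<\theta<\pi/2$ with weight $\sin^2\theta\,c^{d-4}$, normalized by $\langle c\rangle_{13}=\langle1\rangle_{10}=\langle c\rangle_9=1$.

\section{Parity ordering}

The duality $\chi_g$ commutes with $G_0$ and $G_3$, and anticommutes with $G_4$ and $P$. Write the currents of parity $\pm$ as $v=(\psi\pm P\psi)/\sqrt2$ with $\chi_g\psi=\psi$. Acting on $\psi$, the three matrices become
\begin{equation}\label{sel}
G_0,\qquad G_3,\qquad \pm W,\qquad\text{where}\quad W=\beta_1\beta_2\beta_3\langle U_1U_2U_3\rangle_9 .
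\end{equation}
Through dimension three the two parities therefore have identical spectra, for every $M_B$ and $s_0$. The $\qq$ term can favor negative parity for a given current, but it then favors positive parity equally for the dual current. The ordering is decided by $W$, which is not a positive matrix.

\begin{theorem}
Take the leading-order OPE truncated at any dimension $\ge4$, with $\qq<0$ and $\GG>0$. Fix $s_0/M_B^2\in(0,\infty]$. For all sufficiently large $M_B$, the 14 lowest of the 112 roots of Eq.~\eqref{mass} form seven parity doublets with the quantum numbers \eqref{seven}. In each doublet
\begin{equation}
M_-^2-M_+^2=k\,\frac{\lambda}{M_B^2}+O(M_B^{-3})\qquad\text{with } k>0 .
\end{equation}
\end{theorem}

The case $s_0=\infty$ involves no continuum model. The theorem concerns the solutions of the sum rules; identifying them with resonances requires the usual assumption of quark-hadron duality.

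\begin{proof}
\emph{Step 1: reduction.} Let $m_l$ be the mean of $t$ with weight $t^{l/2}e^{-t}$ on $(0,s_0/M_B^2)$. It increases strictly with $l$. Hence $\Pi_1-m_9\Pi_0$ has no perturbative term, and its next two terms are negative multiples of $\kappa G_3$ and $\pm\lambda W$. The roots are labeled by the solutions of $G_3\psi=\xi G_0\psi$, and larger $\xi$ means smaller mass. If $\xi$ is simple within its symmetry block, perturbation theory gives
\begin{equation}\label{pert}
\frac{M_\pm^2}{M_B^2}=m_9-\frac{k_3\kappa\,\xi}{M_B^3}\mp\frac{k_4\lambda}{M_B^4}\,\frac{\psi^\dagger W\psi}{\psi^\dagger G_0\psi}+O(M_B^{-5}),
\end{equation}
where $k_3,k_4>0$ are the same in all channels. We need the largest values of $\xi$ and the sign of $W$ on their eigenvectors.

\emph{Step 2: the matrices.} Consider a set of lines with total left and right spins $(a,b)$; the gluon counts as $(1,0)$. The average of their $U$'s is rotationally invariant. Taking its trace with $\mathbf n$ along the third axis, we find that on total spin $j$ it equals
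\begin{equation}
\Omega_d(a,b;j)=\frac1{2j+1}\sum_{m,m'}\langle a\,m\,b\,m'|j,m+m'\rangle^2\,\langle\cos2(m-m')\theta\rangle_d .
\end{equation}
The required moments are $\langle\cos3\theta\rangle_{13}=\frac17$, $\langle\cos5\theta\rangle_{13}=-\frac12$, $\langle\cos2\theta\rangle_{10}=-\langle\cos4\theta\rangle_{10}=\frac25$ and $\langle\cos3\theta\rangle_9=-\frac15$. The values of $\Omega_d$ are symmetric in $a,b$. In order of increasing $j$ they are
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{l|lll}
d=13&(\frac12,0):1&(\frac32,0):\frac47&(\frac52,0):\frac3{14}\\
&(1,\frac12):\frac37,\frac67&(2,\frac12):\frac17,\frac12&(\frac32,1):\frac3{28},\frac3{14},\frac34\\\hline
d=10&(0,0):1&(1,0):\frac35&(2,0):\frac15\\
&(\frac12,\frac12):\frac25,\frac45&(\frac32,\frac12):\frac1{10},\frac12&(1,1):\frac1{15},\frac2{15},\frac23\\\hline
d=9&(\frac12,0):1&(\frac32,0):\frac25&(1,\frac12):\frac15,\frac45
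\end{array}\]
In particular $G_0$ is positive definite.

For $J=1/2$ and $3/2$ the spin space has a basis $(e_4,e_1,e_0)$. Here $e_4$ has quark spin $3/2$, while $e_1,e_0$ have quark spin $1/2$ with $s_{12}=1,0$. In this basis the transpositions are $P_{12}=\mathrm{diag}(1,1,-1)$ and $P_{13}=1\oplus\frac12\mat{-1&-\sqrt3\\-\sqrt3&1}$, and
\begin{equation}\label{spin}
\sigma_3\cdot S=\tfrac13\mat{-5&\sqrt8\\\sqrt8&2}\oplus(-2)\quad(J=\tfrac12),\qquad
\sigma_3\cdot S=\tfrac13\mat{-2&\sqrt{20}\\\sqrt{20}&-1}\oplus1\quad(J=\tfrac32).
\end{equation}
These matrices fix all recouplings. For $J=5/2$ only $e_4$ occurs.

A vector $\psi$ is specified by its components with quark chiralities $LLL$, $LLR$, $RRL$ and $RRR$. Each lies in the spin space tensored with the permutation representation of the block, and is invariant under permutations of quarks of equal chirality. Between normalized components, $G_3$ acts as
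\[
\sqrt3\,\Omega_{10}^{(12g)}\quad(LLL\text{--}LLR,\ RRR\text{--}RRL),\qquad
2\,\Omega_{10}^{(13g)}P_{13}\quad(LLR\text{--}RRL),
\]
where the superscript lists the lines averaged. The matrix $W$ acts as $\Omega_9^{(123)}$ for $LLL$--$RRR$ and $LLR$--$RRL$. Both therefore connect $u=(LLL,RRL)$ only with $w=(RRR,LLR)$.

Within $RRL$ and $LLR$ we list first the states with $s_{12}=1$, by increasing left spin, and then the state with $s_{12}=0$. Five blocks contain a vector $\psi_0$ with $\beta_1=\beta_2=\beta_3=1$. We normalize it to $|\psi_0|^2=8$ and take its projections on these states as basis vectors. Then
\[
28\,G_0=\mathrm{diag}(d_u,d_w),\qquad 60\,G_3=\mat{0&H\\H^T&0},\qquad 60\,W=\mat{0&V\\V^T&0},
\]
with the entries of Table~\ref{tab:blocks}.

As a check, $\psi_0=(1,\dots,1)$ can be treated directly, since for it $U_i\to c$ and $U_g\to(4c^2-1)/3$. This requires the entries of $(d_u,d_w)$, $H$ and $V$ to sum to 132, 336 and 168. They do so in all five blocks.

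\begin{table}[t]
\centering
\caption{The five blocks that contain a vector with $\beta_1=\beta_2=\beta_3=1$.}\label{tab:blocks}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{ccccc}
\hline\hline
Block, $J$&$d_u$&$d_w$&$H$&$V$\\\hline
$[3],\frac12$&$28,32,1$&$3,56,12$&$\mat{0&120&36\\16&144&16\\0&0&4}$&$24\oplus\mat{80&48\\16&0}$\\
$[3],\frac32$&$16,40,8$&$6,60,2$&$\mat{0&90&6\\40&160&0\\0&40&0}$&$24\oplus\mat{60&20\\60&4}$\\
$[3],\frac52$&$6,63$&$21,42$&$\mat{0&36\\120&180}$&$24\oplus144$\\
$[21],\frac12$&$28,2,4,42$&$12,14,12,18$&$\mat{0&30&36&54\\2&9&-2&3\\8&0&4&12\\54&45&54&27}$&$60\oplus\mat{-10&12\\16&0}\oplus90$\\
$[21],\frac32$&$16,16,5,24$&$24,6,5,36$&$\mat{0&9&15&54\\32&16&0&48\\20&-5&0&30\\54&27/2&45/2&27}$&$60\oplus\mat{-12&20\\15&-5}\oplus90$\\[4pt]
\hline\hline
\end{tabular}
\end{table}

\emph{Step 3: the seven lowest doublets.} With $\hat\xi=15\xi/7$ the eigenvalue problem reads
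\begin{equation}\label{eig}
Hw=\hat\xi\,d_uu,\qquad H^Tu=\hat\xi\,d_ww .
\end{equation}
The trial vector $\psi_0$ shows that the largest eigenvalue of each tabulated block is at least $672/132=56/11$. The sum of $\hat\xi^2$ over the positive eigenvalues is $\sum_{ij}H_{ij}^2/(d_{u,i}d_{w,j})$. For the five blocks this is below $30$, $31$, $29$, $36$ and $39$. Every other positive eigenvalue thus has $\hat\xi^2<39-(56/11)^2<14$.

The remaining blocks are $[111]$ with $J=\frac12,\frac32$ and $[21]$ with $J=\frac52$. In a normalized basis their $G_0$ has diagonal entries $(1,\frac37)$, $(\frac47,\frac67)$ and $(\frac34,\frac12)$, and their $G_3$ has off-diagonal entry $-\frac35$, $-\frac35$ and $-\frac12$. Hence $\hat\xi<15/7$ in these blocks.

The $[21]$ blocks occur for both $N$ and $\Delta$. Exactly seven eigenvalues therefore exceed 5. Each is simple in its block, and together they have the quantum numbers \eqref{seven}.

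\emph{Step 4: the sign of $W$.} In the $[3]$ blocks, $H$ and $V$ have nonnegative entries and $H$ connects all basis vectors. The Perron--Frobenius theorem gives $u,w>0$ for the top eigenvector, so $u^TVw>0$.

In the $[21]$ blocks, $Hd_w^{-1}H^T$ and $H^Td_u^{-1}H$ have positive entries. Thus $u$ and $w$ each have a single sign, and the first row of $H$ shows that we may take both positive. By Eq.~\eqref{eig},
\[
\hat\xi\,u^TVw=u^TQu,\qquad Q=Vd_w^{-1}H^T .
\]

For $J=\frac12$ the only negative entry of $Q$ is $Q_{22}=-\frac{59}7$, while $Q_{24}+Q_{42}=\frac{258}7$. Comparing the second and fourth rows of $d_u^{-1}H$ gives $u_2\le\frac{21}5u_4$. Since $59\cdot\frac{21}5<258$, we have $u^TQu>0$.

For $J=\frac32$ the negative entries are $Q_{22}=-32$ and $Q_{33}=-\frac{25}2$, while $Q_{24}+Q_{42}=183$ and $Q_{34}+Q_{43}=\frac{345}4$. The same comparison gives $u_2\le\frac83u_4$ and $u_3\le\frac{16}3u_4$, and again $u^TQu>0$.

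Thus $\psi^\dagger W\psi>0$ for all seven eigenvectors, and Eq.~\eqref{pert} completes the proof.
\end{proof}

The sign does depend on the channel. For $\Delta_{5/2}$ the off-diagonal entries of $G_3$ and $W$ are $-\frac12$ and $+\frac45$. Negative parity is lower in that channel, which lies above the seven doublets.

\section{Higher condensates}

At realistic Borel masses more terms are needed. We include all leading-order terms through dimension seven and the $\qq\qGq$ term of dimension eight. As in Ref.~\cite{Wang}, vacuum saturation is assumed for products of condensates. We write
\[
z=\kappa r^3,\qquad \mu^2=\frac{\qGq}{16\qq},\qquad \nu=\frac{\GGG}{4\pi\GG},\qquad \hat x=\frac xr ,
\]
and call a field soft if it belongs to a condensate. In the units of Eq.~\eqref{K4} the ingredients are as follows.

(i) A soft quark line is $z(1-\mu^2r^2)\beta$. Together with a soft $G^a_{\mu\nu}$ it is $z\mu^2t^a\sigma_{\mu\nu}\beta$. A hard quark line in a soft field acquires the term $\frac{r^2}{16}\{\xs,\sigma G\}\beta$~\cite{NSVZ}.

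(ii) In the background Feynman gauge the gluon propagator is $g_s^2[\delta_{\nu\sigma}/(4\pi^2r^2)+iG_{\nu\sigma}\ln r^2/(8\pi^2)]$. We apply $-(\partial_\mu-iA_\mu)(\partial_\rho+iA_\rho)$ with $A_\mu=\frac12x_\alpha G_{\alpha\mu}$. The correction to $\langle G_{\mu\nu}(x)G_{\rho\sigma}(0)\rangle$ is then
\[
-\frac{ir^2}4\Big[\big(\tfrac12G_{\mu\rho}-\hat x_\mu\hat x_\alpha G_{\alpha\rho}+\hat x_\rho\hat x_\alpha G_{\alpha\mu}\big)\delta_{\nu\sigma}+(\delta_{\mu\rho}-2\hat x_\mu\hat x_\rho)G_{\nu\sigma}\Big],
\]
plus the three terms that antisymmetrize it in $\mu\nu$ and $\rho\sigma$.

(iii) One valence gluon may be soft while the other is absorbed by a quark. The absorption adds the source $-g_s^2t^a[\slashed x,\sigma_{\mu\nu}]q/(4\pi^2r^4)$ to $\slashed\partial q$. Using $\gamma_\alpha\sigma_{\mu\nu}\gamma_\alpha=0$, one finds the covariant solutions
\[
\frac{r^2}{24}t^a(\sigma_{\mu\nu}\xs-3\xs\sigma_{\mu\nu})\beta,\qquad
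\frac{r^2}8t^a(\sigma_{\mu\nu}+\xs\sigma_{\mu\nu}\xs).
\]
The first replaces a hard line, and the second multiplies a soft line from the left. The mirror diagrams give the Hermitian conjugates.

(iv) If both valence gluons are soft, we need $\langle B^a_kB^b_lB^c_m\rangle=\langle B^a_k\mathcal E^b_l\mathcal E^c_m\rangle=-f^{abc}\epsilon_{klm}\GGG/576$. A third soft field $B^c_m$ therefore acts as $\frac\nu6T^cS_m$. The field equation $D^2F=-S\cdot(B+\chi_g\mathcal E)F$ multiplies the soft gluon line by $1-\nu r^2/4$.

\subsection{The S-wave currents}

The vectors $\psi_0$ correspond to currents built from upper quark components. With $\eta\equiv\beta_g=+1$ they have positive parity and are local forms of the nonrelativistic operators of Ref.~\cite{Dudek}. Their duals, with $\eta=-1$, have negative parity.

Let the index $1$ ($0$) mean symmetric (antisymmetric) in quarks 1 and 2. The wave functions are $(\phi_1\mathsf c_0-\phi_0\mathsf c_1)/\sqrt2$, with color functions $\mathsf c_i$, isospin functions $f_i,f_\Delta$, and
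\[
{}^4N:\ \phi_i=e_4f_i,\qquad {}^2\Delta:\ \phi_i=e_if_\Delta,\qquad
{}^2N:\ \phi_1=\frac{e_0f_0-e_1f_1}{\sqrt2},\quad \phi_0=\frac{e_0f_1+e_1f_0}{\sqrt2}.
\]

We project on upper components and average over $\mathbf n$. Then $U_i\to c$ and $U_g\to g=(4c^2-1)/3$. The corrections to hard lines in (i) and (ii) become $\frac14r^2c\,\sigma\cdot B$ and $\frac18r^2(2g+\eta)S\cdot B$. The factors in (iii) become $-\frac1{12}r^2c\,t^a\sigma_k$ and $\frac18r^2(g+\eta)t^a\sigma_k$. For $\eta=-1$ the gluon must be absorbed on the line that carries the mixed condensate, because $\sigma_{4k}$ has no upper block.

Let $C_i$ contract the gluon indices with $(\sigma_kt^a)_i$. Four spin-color operators occur:
\begin{align*}
O_1&=\sum_{i<j}(\sigma_i\cdot\sigma_j)(t_i\cdot t_j),&O_2&=\sum_i(\sigma_i\cdot S)(t_i\cdot T),\\
(O_3)^{ak,bl}&=\sum_i(\sigma_lt^b\sigma_kt^a)_i,&O_4&=\sum_{i\ne j}C_i^\dagger C_j .
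\end{align*}
The sum of the diagrams, to be kept through dimension eight, is
\begin{align}
K={}&(c+z)^3(g+\eta\lambda r^4)+\eta\lambda\nu r^6c^3\,\frac{O_2-6}{24}\nonumber\\
&+z\mu^2r^2(c+z)^2\Big[-3g+\frac{2g+\eta}8O_2+\frac{g+\eta}4O_3\Big]\nonumber\\
&+z\mu^2r^2(c+z)\Big[\frac{cg}2O_1+(1+\eta)\Big(\frac{z(1+g)}8-\frac c{12}\Big)O_4\Big].
\end{align}
Equation~\eqref{dict} gives the spectral density
\begin{align}\label{rho}
\frac{\rho}{\pi^2}={}&\frac{99\,\omega^9}{4096\cdot9!}+\frac{7\kappa\,\omega^6}{46080}+\frac{7\eta\lambda\,\omega^5}{15360}+\frac{\kappa\mu^2h\,\omega^4}{1536}\nonumber\\
&+\Big[\frac{\kappa^2}{32}+\frac{5\eta\lambda\nu(O_2-6)}{9216}\Big]\omega^3+\frac{3\eta\kappa\lambda\,\omega^2}{16}+\frac{\kappa^2\mu^2h'\,\omega}{12},
\end{align}
where
\begin{align*}
h&=-9+\tfrac32O_1+\tfrac{6+5\eta}8O_2+\tfrac{3+5\eta}4O_3-\tfrac{5(1+\eta)}{12}O_4,\\
h'&=-6+\tfrac12O_1+\tfrac{2+3\eta}4O_2+\tfrac{1+3\eta}2O_3+\tfrac{1+\eta}4O_4 .
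\end{align*}

It remains to evaluate the operators. As matrices in the gluon spin, $\sigma_k\sigma_l=1-\sigma\cdot S$ and $\sigma_l\sigma_k=1+\sigma\cdot S$. On a color singlet, with $P^c$ the color exchange of quarks 1 and 2,
\[
t_1\cdot t_2=\tfrac12P^c-\tfrac16,\quad t_3\cdot T=\tfrac12P^c-1,\quad
(t^at^b)_3=\tfrac23(1-P^c),\quad (t^bt^a)_3=-\tfrac13-\tfrac16P^c .
\]
It follows that $O_1=\frac12,-\frac12,-\frac52$ for ${}^2N,{}^4N,{}^2\Delta$, and
\begin{equation}
O_2=-Y+\tfrac12Z,\qquad O_3=-1-\tfrac13Y-\tfrac16Z,\qquad O_4=C^\dagger C-2+\tfrac23(Y-Z).
\end{equation}
Here $Y=\sum_i\sigma_i\cdot S=J(J+1)-S_q(S_q+1)-2$ for quark spin $S_q$, while $Z=\sum_i\sigma_i\cdot S\,P^c_{jk}$ and $C=\sum_iC_i$.

Equation~\eqref{spin} gives $Z=2Y$ for ${}^2\Delta$. For nucleons $Z$ has only a ${}^2N$--${}^4N$ element, equal to $2$ at $J=\frac12$ and $\sqrt{10}$ at $J=\frac32$. The map $C$ ends on ordinary three-quark states, where $CC^\dagger=12+2O_1$ is 16 for the nucleon and 8 for the delta. Projecting on the wave functions above gives $C^\dagger C=8\mat{1&1\\1&1}$ for $N_{1/2}$, $8$ for $\Delta_{3/2}$, and zero otherwise.

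\subsection{The tensor currents of the earlier analysis}

The $2.28$ GeV state of Refs.~\cite{Wang,Chen} comes from $J_3\sim(q^TC\sigma^{\mu\nu}q)\gamma_5G_{\mu\nu}q$, where $C$ now denotes charge conjugation. Up to a phase, their $J_7$ is the dual of $\gamma_5J_3$. Both currents consist of $\mathcal A=(LLF^+)L$, $\mathcal B=(RRF^-)L$ and the mirror images $\bar{\mathcal A},\bar{\mathcal B}$, where $F^\pm$ has $\chi_g=\pm1$. The fields in parentheses form a Lorentz scalar with an antitriplet diquark. The two currents differ in the relative sign of $\mathcal A$ and $\mathcal B$, which we label $\zeta=+1$ for $J_3$ and $\zeta=-1$ for $J_7$.

For a spinor current it suffices to apply (i)--(iii) at $\theta=0$, including the exchange of identical quarks. We use units in which the free term is $\frac54+1$, from $\mathcal A$ and $\mathcal B$. With $n$ soft quarks, the coefficients of $z^n\mu^2r^2$ are
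\[\renewcommand{\arraystretch}{1.35}
\begin{array}{cc|ccccc|c}
&n&\text{soft line}&O_1\text{ type}&O_2\text{ type}&O_3\text{ type}&O_4\text{ type}&\text{sum}\\\hline
\mathcal A\bar{\mathcal B}&1&-\frac54&\frac{11}{96}&\frac3{16}&-\frac1{32}&0&-\frac{47}{48}\\
\mathcal B\bar{\mathcal B}&1&0&0&0&\frac1{12}&-\frac5{12}&-\frac13\\
\mathcal B\mathcal B&2&-\frac12&-\frac1{12}&\frac38&\frac1{48}&-\frac12&-\frac{11}{16}\\
\mathcal A\mathcal B&2&0&0&\frac{15}{16}&\frac{25}{48}&-\frac{23}{18}&\frac{13}{72}
\end{array}\]
The first and last rows enter with weight $-2\zeta$. Adding the terms of Eq.~\eqref{K4}, the correlator of parity $\pm$ is $576\alpha_s/(\pi^7r^{13})$ times
\[
c\Big[\frac94+\frac{z^2}4-\frac{99+52\zeta}{144}z^2\mu^2r^2\Big]\pm z\Big[-\frac{5\zeta}2+\frac{47\zeta-8}{24}\mu^2r^2+\frac{\lambda r^4}4\Big].
\]
In the notation of Ref.~\cite{Wang} this reads
\begin{align}\label{J37}
\rho^{\slashed p}&=\frac{3\alpha_ss^4}{20480\pi^5}+\frac{\alpha_s\qq^2s}{12\pi}-\frac{(99+52\zeta)\alpha_s\qq\qGq}{576\pi},\nonumber\\
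\rho^I&=\frac{5\zeta\alpha_s\qq s^3}{192\pi^3}-\frac{(47\zeta-8)\alpha_s\qGq s^2}{768\pi^3}-\frac{\GG\qq s}{32\pi}.
\end{align}
For $\zeta=1$ all six coefficients agree with Eq.~(13) of that paper, which is an independent check of Eq.~\eqref{K4} and rules (i)--(iii). That equation also has two purely gluonic terms of dimension eight. They cannot connect $\mathcal A$ with $\mathcal B$, so they are the same for $J_7$.

\section{Numerical analyses}

We use the central inputs of Ref.~\cite{Chen} at 1 GeV:
\begin{gather*}
\alpha_s=0.540,\qquad \qq=-(0.24~\mathrm{GeV})^3,\qquad \qGq=0.8~\mathrm{GeV}^2\,\qq,\\
\GG=0.0635~\mathrm{GeV}^4,\qquad \GGG=8.2~\mathrm{GeV}^2\,\GG .
\end{gather*}
We also use its two diagnostics. The pole contribution is $\mathrm{PC}=\Pi_0(s_0)/\Pi_0(\infty)$, and $R_{D>6}$ is the relative size of the terms of dimension above six in $\Pi_0(\infty)$. All integrals are incomplete gamma functions.

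We first compare $J_3$ with its dual. Including the gluonic terms of Ref.~\cite{Wang}, Eq.~\eqref{J37} gives, in GeV units,
\begin{align*}
10^6\rho_{3,-}&=0.2585\,\omega^9+6.27\,\omega^6-9.78\,\omega^4+2.74\,\omega^3-8.73\,\omega^2-5.50\,\omega,\\
10^6\rho_{7,+}&=0.2585\,\omega^9+6.27\,\omega^6-13.79\,\omega^4+2.74\,\omega^3+8.73\,\omega^2-0.76\,\omega .
\end{align*}
Near the center of the window of Ref.~\cite{Chen}, at $s_0=6.5~\mathrm{GeV}^2$ and $M_B^2=1.8~\mathrm{GeV}^2$, we obtain
\begin{equation}
\begin{aligned}
J_3,\ N_{1/2^-}:&\quad M=2.28~\mathrm{GeV},\quad \mathrm{PC}=27\%,\quad R_{D>6}=7\%,\\
J_7,\ N_{1/2^+}:&\quad M=2.17~\mathrm{GeV},\quad \mathrm{PC}=31\%,\quad R_{D>6}=4\% .
\end{aligned}
\end{equation}
The first line reproduces the earlier result. The second is a lighter state of positive parity that meets both criteria better. Ref.~\cite{Wang} reports no reliable mass in this channel. The mass is indeed not stationary in $M_B$, but it varies by only about $\pm0.03$ GeV over the window $1.59$--$2.05~\mathrm{GeV}^2$.

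A single pair of currents cannot settle the ordering. For the delta currents $J_4$ and $J_8$ the exchange terms, including the $\mathcal B\bar{\mathcal B}$ term, have the opposite sign. This is why the complete basis of Sec.~3 is needed.

For the S-wave currents we take $M_B^2=3~\mathrm{GeV}^2$, where all seven have $R_{D>6}\simeq10$--$11\%$. We choose $s_0=9~\mathrm{GeV}^2$, so that $\sqrt{s_0}\simeq M+0.5$ GeV and $\mathrm{PC}>20\%$. Up to a common factor, Eq.~\eqref{rho} gives
\begin{equation}
\begin{aligned}
\Pi_0&=5057+\eta\,(1984+308.0\,O_2)+115.4\,h+44.1\,h',\\
\Pi_1&=10312+\eta\,(3516+510.9\,O_2)+211.7\,h+51.7\,h' .
\end{aligned}
\end{equation}
The roots of Eq.~\eqref{mass} are listed in Table~\ref{tab:masses}.

\begin{table}[t]
\centering
\caption{Masses from the S-wave currents. In the mixed channels PC refers to the ${}^2N$ and ${}^4N$ currents. The last column is the lowest root for the negative-parity duals at the same $s_0$ and $M_B$. It serves only for comparison, since their OPE converges more slowly.}\label{tab:masses}
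\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\hline\hline
State&Mass [GeV]&PC [\%]&Dual [GeV]\\\hline
$N_{1/2^+}$&$2.38,\ 2.43$&$32,\ 36$&$2.95$\\
$N_{3/2^+}$&$2.43,\ 2.52$&$27,\ 33$&$2.64$\\
$N_{5/2^+}$&$2.61$&$22$&$2.59$\\
$\Delta_{1/2^+}$&$2.47$&$29$&$2.97$\\
$\Delta_{3/2^+}$&$2.51$&$26$&$2.87$\\
\hline\hline
\end{tabular}
\end{table}

The lightest state is the $N_{1/2^+}$ at $2.38$ GeV. At the same $s_0$ and $M_B$, the negative-parity sum rule for $J_3$ gives $2.63$ GeV. The $\Delta_{1/2^+}$ lies below the $2.64$ GeV found for $\Delta_{1/2^-}$ in Ref.~\cite{Chen}, although our threshold is higher, and its pole contribution is $29\%$ against $11\%$.

This working point is outside the asymptotic regime of the theorem, so the table is a separate test, restricted to the currents shown. The ordering persists in four channels. For $N_{5/2}$ the two parities are not resolved, because the three-gluon term is large. Setting $\GGG=0$ lowers the $5/2^+$ mass to $2.45$ GeV and moves its dual above the threshold.

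The absolute masses depend on the choice of $s_0$, in which there is no plateau. For $\Delta_{1/2^+}$, taking $s_0=7.5$ and $10.5~\mathrm{GeV}^2$ gives $2.27$ and $2.65$ GeV, while raising $M_B^2$ to $3.6~\mathrm{GeV}^2$ gives $2.52$ GeV. We therefore assign a common uncertainty of about $0.2$ GeV. It does not cover the errors of the condensates, radiative corrections or the omitted gluonic terms of dimension eight. Nor does it cover the coupling of the currents to ordinary baryons, which we neglect as in Ref.~\cite{Wang}. The mass scale is close to the lattice range of about $2.5$--$3$ GeV at heavier pion masses~\cite{Dudek}.

\section{Summary}

We have formulated leading-order QCD sum rules for all 112 local $qqqG$ nucleon and delta currents. The parity splitting that the quark condensate term produces for an individual current disappears in the complete basis. At large Borel mass we proved that the gluon condensate makes positive parity lower in each of the seven lowest doublets. These have the quantum numbers of the lightest lattice multiplet.

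At realistic Borel masses, the $N_{1/2^-}$ previously identified as the lightest hybrid has a lighter positive-parity partner in its own window. The S-wave currents give estimates of $2.4$--$2.6$ GeV for all seven positive-parity states, where the earlier analysis found none below $3$ GeV. Searches for light hybrid baryons should therefore include the positive-parity partial waves in this mass range.

\end{document}
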